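\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}\newcommand{\sE}{\mathsf E}\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}\newcommand{\sN}{\mathsf N}\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}\newcommand{\sY}{\mathsf Y}
\newcommand{\alt}{\ \big|\ }

\title{The Minimal Forbidden Induced Subgraphs of\\ Linear Leaf Powers and Threshold Tolerance Graphs}
\author{Claude}
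\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a linear leaf power if its vertices are the leaves of a subdivided caterpillar and two vertices are adjacent exactly when their distance is at most some threshold. These graphs are the complements of the threshold tolerance graphs of Monma, Reed and Trotter, who asked in 1988 for a characterization by forbidden induced subgraphs. We determine all the minimal forbidden induced subgraphs. They form $29$ one-parameter families, including the holes and the suns, together with $21$ individual graphs on at most ten vertices.
\end{abstract}

\section{Introduction}

When a class of graphs is defined by a geometric model, one wants to know exactly what can prevent a model from existing. The classical answer of this kind is the list of minimal non-interval graphs found by Lekkerkerker and Boland~\cite{LB}. Here the models are trees. A graph $G$ is a \emph{$k$-leaf power} if its vertices are the leaves of a tree, called a \emph{leaf root}, in which two leaves are at distance at most $k$ precisely when they are adjacent in $G$. It is a \emph{leaf power} if this holds for some $k$. It is a \emph{linear leaf power} if, moreover, the root can be taken to be a subdivided caterpillar.

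Leaf powers were introduced by Nishimura, Ragde and Thilikos~\cite{NRT} as a model of phylogenetic data. Dupr\'e la Tour, Lafond, Ndiaye and Vetta~\cite{DLNV} showed that for $k\ge5$ strong chordality and finitely many forbidden induced subgraphs describe neither the $k$-leaf powers nor their linear variant. They asked about the obstructions for the whole class of linear leaf powers. They also proposed looking for infinite but simple lists of obstructions, on the model of interval graphs. We give the exact list for linear leaf powers.

\subsection{Background}

We begin with leaf powers in general. Characterizations by forbidden induced subgraphs are known for $k\le4$~\cite{BL,BLS}, and recognition is polynomial for each fixed $k$~\cite{Laf}. With $k$ unrestricted, recognition is NP-complete~\cite{DLN}. So unless $\mathrm{NP}=\mathrm{coNP}$, the class of all leaf powers has no efficiently recognizable list of obstructions, and some restriction on the root is unavoidable.

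The linear case is older than leaf powers. A graph is \emph{co-TT} if each vertex $v$ can be given real numbers $a_v,b_v$ such that, for distinct $u$ and $v$,
\begin{equation}\label{eq:model}
uv\in E(G)\iff a_u\le b_v\text{ and }a_v\le b_u .
\end{equation}
Requiring $a_v\le b_v$ for all $v$ gives the interval graphs. The co-TT graphs are the complements of the \emph{threshold tolerance graphs} of Monma, Reed and Trotter~\cite{MRT}. Bergougnoux, H{\o}gemo, Telle and Vatshelle~\cite{BHTV} proved that they are exactly the linear leaf powers. They can be recognized in quadratic time~\cite{Gol}, and they are the symmetric case of the signed-interval digraphs of Hell, Huang, McConnell and Rafiey~\cite{HHMR}.

The problem of finding their forbidden induced subgraphs was posed in~\cite{MRT}, and a partial list appears in~\cite{HL}. The closest earlier result is due to Golumbic, Weingarten and Limouzy~\cite{GWL}, who settled the case of split graphs using a theorem of Trotter and Moore~\cite{TM}. Their list is already infinite. We use the same theorem, as well as their idea of singling out simplicial vertices in advance.

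Das and Paul announced a solution of the general problem in two preprints~\cite{DP1,DP2}. To our knowledge, they add a few individual graphs to the holes and the split obstructions; three are displayed in~\cite[Fig.~5]{DP1}. We have not made a full comparison with these preprints, and our proof does not rely on them. Our theorem shows that no finite addition can be enough: twenty of our infinite families consist of chordal graphs that are not split.

\subsection{Overview and Results}

We describe each obstruction by a small set system. We write $abc$ for $\{a,b,c\}$, and $S+u$ and $S-u$ for adding and removing an element. For a system $\cS$ and a set $Z$, we write $\cS+Z$ for the system with the extra set $Z$.

Let $\cS$ be a system of subsets of $X$. A set of $\cS$ is \emph{marked} if it is properly contained in another set of $\cS$, or if it has an element lying in no other set of $\cS$. The graph $G(\cS)$ is built in two steps.
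\begin{itemize}
\item Take $X$ as the vertex set, and turn every set of $\cS$ into a clique.
\item For every marked set $S$, add a new vertex $x_S$, its \emph{witness}, adjacent exactly to $S$.
\end{itemize}

Table~\ref{tab:list} defines the \emph{base systems}. A system is \emph{listed} if it is a base system other than $\sC_3$, a base system plus its ground set $X$, or a base system plus one of the additions in the last column.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}l l >{\raggedright\arraybackslash}p{5.6cm}@{}}
\toprule
Base system & Sets & Additions (separated by bars)\\
\midrule
$\sC_n[p_1,\dots,p_n]$, $n\ge3$ & $p_ip_{i+1},\ p_np_1$ & \\
$\sA[c;a,b,d]$ & $ca,\ cb,\ cd,\ a,\ b,\ d$ & $cab$\\
$\sB[c;a,b;d]$ & $ca,\ cb,\ cd,\ cab,\ a,\ b$ & \\
$\sW_n[p_1,\dots,p_n;z]$, $n\ge3$ & $p_ip_{i+1},\ X-p_1,\ X-p_n,\ z$ & \\
$\sW^*_n[p_1,\dots,p_n;c,d,t]$, $n\ge2$ & $cdp_ip_{i+1},\ cp_1,\ dp_n,\ cdt$ & $t$ (only for $n=2$)\\
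$\sE[a,b,c,d;z]$ & $ab,\ abc,\ cd,\ bcz,\ z$ & $bcd\alt bcdz$\\
$\sY$ & $a_1a_2a_3,\ a_1b_1,\ a_2b_2,\ a_3b_3$ & $b_1\alt b_1,b_2\alt b_1,b_2,b_3\alt$\newline $X-b_3\alt X-b_3,\ b_3$\\
$\sH[c;a,b;a',b';z]$ & $caa'z,\ cab,\ ca'b',\ z$ & $cb\alt cb,\ cb'$\\
$\sT_n[p_1,\dots,p_n;z]$, $n\ge4$ & $p_ip_{i+1},\ X-p_1-p_n,\ z$ & $p_1\alt p_1,p_n\alt X-p_1\alt X-p_1,\ p_1$\\
$\sD_n[p_1,\dots,p_n;c,t]$, $n\ge3$ & $cp_ip_{i+1},\ p_n,\ ct,\ X-p_1$ & $p_1\alt cp_1$\\
$\sT^*_n[p_1,\dots,p_n;c,t]$, $n\ge3$ & $cp_ip_{i+1},\ p_1,\ p_n,\ ct$ & \\
$\sM_n$, $n\ge4$ even & $L_0,\dots,L_n,\ w_0z$ & $y\alt X-z$\\
$\sN_n$, $n\ge4$ even & $L_0,\dots,L_{n-1},\ w_0z,\ y$ & $z\alt X-z\alt X-z,\ z\alt$\newline $X-y-z\alt X-y-z,\ z$\\
\bottomrule
\end{tabular}
\caption{The list. In each row $X$ is the ground set, and in $p_ip_{i+1}$ the index ranges over $1\le i<n$. In the last two rows $X=\{w_0,\dots,w_{n+1}\}$, $y=w_n$, $z=w_{n+1}$ and $L_i=\{w_0,\dots,w_{i+1}\}-w_i$.}\label{tab:list}
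\end{table}

\begin{theorem}\label{thm:main}
The minimal graphs that are not linear leaf powers are exactly the graphs $G(\cS)$ with $\cS$ listed. In particular, a graph is a linear leaf power if and only if none of these graphs is an induced subgraph of it.
\end{theorem}

For example, $G(\sC_n)$ is a hole, $G(\sC_n+X)$ is a sun, and $G(\sA)$ is the claw with every edge subdivided. The graph $G(\sT^*_n)$ consists of a path on $n+2$ vertices, a vertex $c$ adjacent to the interior of the path, and a triangle attached at $c$. The graphs $G(\cS)$ with $X\in\cS$ are the split obstructions of~\cite{GWL}.

Section~\ref{sec:proof} translates the problem into one about set systems and derives Theorem~\ref{thm:main} from three lemmas. Section~\ref{sec:lemmas} proves the lemmas. The main difficulty is that the maximal cliques which exhibit a base system may overlap in many ways, and so may the vertices that distinguish them. An extremal choice of the base system removes all but the listed possibilities. Section~\ref{sec:cons} gives some consequences.

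\section{The Proof Modulo Three Lemmas}\label{sec:proof}

\subsection{Preliminaries}

By~\cite{BHTV} we may work with co-TT graphs throughout.

A system $\F$ on $X$ is \emph{flat} if there are reals $\xi_v,\eta_v$ for $v\in X$, and $\alpha_S,\beta_S$ for $S\in\F$, such that
\[S=\{v\in X:\ \xi_v\le\alpha_S,\ \eta_v\le\beta_S\}\qquad\text{for all }S\in\F.\]
This says that the incidence relation has Ferrers dimension at most two. Flatness is preserved by deleting sets, by adding $X$ or an intersection of sets, and by \emph{restricting} to a subset $Y$, which replaces each $S$ by $S\cap Y$. We say that $\F$ \emph{contains} a system on $Y$ if all sets of that system occur in the restriction of $\F$ to $Y$.

The \emph{conflict graph} of $\F$ has the pairs $(v,S)$ with $S\in\F$ and $v\in X\setminus S$ as its vertices. Two pairs $(u,R)$ and $(v,S)$ are adjacent when $u\in S$ and $v\in R$. We use three published results.

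\begin{theorem}[Cogis~\cite{Cog}; see also~\cite{DDF}]\label{thm:cogis}
A system is flat if and only if its conflict graph is bipartite.
\end{theorem}

\begin{theorem}[Trotter and Moore~\cite{TM}; see also~\cite{FHH,Hua}]\label{thm:TM}
A system is flat if and only if it contains no base system. Deleting an element or a set from a base system leaves a flat system.
\end{theorem}

Trotter and Moore list their systems up to duality, that is, up to exchanging elements and sets. Their $\mathcal G_1,\mathcal G_2,\mathcal G_3$ are our $\sY,\sH,\sE$. Their families $\mathcal C,\mathcal T,\mathcal W,\mathcal D,\mathcal M,\mathcal N$ keep their letters here, with different indices. The duals of $\sY,\sH,\sT_{n+1},\sW_{n+1}$ are $\sA,\sB,\sT^*_n,\sW^*_n$, and the other systems are self-dual. For $\sM_n$ a self-duality sends $L_i$ to $w_{n-i}$ and $w_0z$ to $z$. For $\sN_n$ it sends $L_i$ to $w_{n-1-i}$, $w_0z$ to $y$, and $\{y\}$ to $z$.

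\begin{theorem}[Farber~\cite{Far}]\label{thm:farber}
A graph has no induced hole and no induced sun if and only if its system of maximal cliques contains no $\sC_n$. Such graphs are called \emph{strongly chordal}.
\end{theorem}

Given a graph $G$, pick one simplicial vertex from each maximal clique that has one. Let $V^-$ be the set of picked vertices and let $V^+=V(G)\setminus V^-$. Simplicial vertices of the same maximal clique are twins, so the choice is unique up to an automorphism. Any independent set of simplicial vertices can be included in $V^-$. Every vertex of $V^+$ either lies in two maximal cliques or has a twin in $V^-$. For $X\subseteq V(G)$ put
\[\F(X)=\{K\cap X:\ K\text{ is a maximal clique of }G\}.\]
We call $K\cap X$ the \emph{trace} of $K$. The maximal members of $\F(X)$ are the maximal cliques of $G[X]$.

The next proposition recasts ideas of~\cite{GWL,HHMR} in the form we need.

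\begin{proposition}\label{prop:flat}
A graph is co-TT if and only if $\F(V^+)$ is flat.
\end{proposition}

\begin{proof}
Take a model satisfying~\eqref{eq:model}, and call $r$ negative if $a_r>b_r$. Negative vertices are pairwise non-adjacent. They are also simplicial, since any neighbors $u,v$ of a negative $r$ satisfy $a_u\le b_r<a_r\le b_v$. So we may assume that they lie in $V^-$.

If a maximal clique $K$ has a negative vertex $r$, its trace is $\{v\in V^+:a_v\le b_r,\ a_r\le b_v\}$. Otherwise the intervals $[a_v,b_v]$ with $v\in K$ have a common point $s$, and the trace is $\{v\in V^+:a_v\le s\le b_v\}$. Thus $\xi_v=a_v$ and $\eta_v=-b_v$ show that $\F(V^+)$ is flat.

Conversely, take positive integers $\xi_v,\eta_v,\alpha_K,\beta_K$ representing the traces of the maximal cliques $K$. The function
\[f(s)=\max\{\alpha_K:\beta_K\ge s\}+\tfrac1{s+1}\qquad(1\le s\le\max_K\beta_K)\]
is strictly decreasing. For $v\in V^+$ put $a_v=\xi_v$ and $b_v=f(\eta_v)$, so that $a_v\le b_v$. Let $u,v\in V^+$ with $\eta_u\le\eta_v$. They lie in a common maximal clique if and only if $\max(a_u,a_v)\le b_v$. Since $a_v\le b_v\le b_u$, this is~\eqref{eq:model}.

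For $r\in V^-$ with maximal clique $K$, put $a_r=f(\beta_K)$ and $b_r=\alpha_K$. For $v\in V^+$, condition~\eqref{eq:model} now reads $\xi_v\le\alpha_K$ and $\eta_v\le\beta_K$, that is, $v\in K$. Finally $a_r>b_r$, so the model makes $V^-$ independent, as required.
\end{proof}

\subsection{The Proof of the Main Theorem}

Call $X\subseteq V^+$ \emph{bad} if $\F(X)$ is not flat. We compare bad sets by three criteria, in this order: fewer elements, a smaller clique number of $G[X]$, and \emph{more} edges in $G[X]$. A bad set is \emph{optimal} if no bad set is better.

A member $S$ of $\F(X)$ is \emph{irreducible} if it is maximal, or if the members properly containing $S$ have a common element outside $S$. Every member is an intersection of irreducible ones. So the irreducible members of a non-flat $\F(X)$ already form a non-flat system.

The first lemma determines what a smallest bad set looks like. The second finds the witnesses, and the third shows that nothing in the list is redundant.

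\begin{lemma}\label{lem:shape}
Let $G$ be strongly chordal and let $X$ be a bad set of minimum size. There is a listed system $\cS$ on $X$, not based on $\sC_n$, such that:
\begin{enumerate}
\item $\cS$ consists of irreducible members of $\F(X)$ and includes all the maximal members;
\item an element lying in only one set of $\cS$ lies in only one member of $\F(X)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:witness}
A strongly chordal graph with a bad set has an induced subgraph $G(\cS)$ with $\cS$ listed.
\end{lemma}

\begin{lemma}\label{lem:minimal}
If $\cS$ is listed, then $G(\cS)$ is not co-TT, but all its proper induced subgraphs are.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:minimal}, every $G(\cS)$ with $\cS$ listed is a minimal obstruction. Now let $G$ be any graph that is not co-TT. If it has an induced hole or sun, it contains $G(\sC_n)$ or $G(\sC_n+X)$. Otherwise it is strongly chordal. The set $V^+$ is bad by Proposition~\ref{prop:flat}, so Lemma~\ref{lem:witness} applies.
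\end{proof}

\section{The Three Lemmas}\label{sec:lemmas}

Most steps below certify that a set is bad by naming a base system on it, in the bracket notation of Table~\ref{tab:list}. To check such a step, restrict the available sets to the elements in the brackets.

For the \emph{ladders} $\sM_n$ and $\sN_n$ we also use Theorem~\ref{thm:cogis}: the elements occurring in an odd closed walk of the conflict graph form a bad set. In a ladder we write
\[p=w_{n-1},\qquad q=w_{n-2},\qquad J=w_0z,\qquad F=\{y\},\qquad \lambda_i=(w_i,L_i).\]
Each ladder has the following odd \emph{base cycle} in its conflict graph:
\begin{align*}
\sM_n:&\quad \lambda_0,\dots,\lambda_n,\ (z,L_{n-1}),\ (w_1,J);\\
\sN_n:&\quad \lambda_0,\dots,\lambda_{n-1},\ (y,L_{n-2}),\ (w_0,F),\ (y,J),\ (z,L_{n-1}),\ (w_1,J).
\end{align*}
Suppose a pair $\pi$ is adjacent to $\lambda_i$ and $\lambda_j$, where $j\ge i+2$. If $j-i$ is odd, the \emph{inner walk} $\lambda_i,\dots,\lambda_j,\pi$ is an odd closed walk. If $j-i$ is even, so is the \emph{shortcut}, obtained from the base cycle by replacing $\lambda_{i+1},\dots,\lambda_{j-1}$ with $\pi$.

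\subsection{The Shape of a Smallest Bad Set}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
Write $\F=\F(X)$. By Theorem~\ref{thm:TM} and the minimality of $X$, the irreducible members include a base system whose ground set is all of $X$. By Theorem~\ref{thm:farber} it is not $\sC_n$. Choose it as high in Table~\ref{tab:list} as possible, and name the elements as in the table.

If $X\in\F$, we add $X$ and are done. So assume $X\notin\F$. We extend the base system in two steps.
\begin{description}
\item[Step 1.] Add the \emph{new} members, meaning the maximal members of $\F$ that are not base sets.
\item[Step 2.] Suppose that an element $u$ now lies in a single set $S$, but also lies in other members of $\F$. These are proper subsets of $S$. Add an inclusion-maximal one, which is irreducible.
\end{description}
The resulting system has both required properties. We must show that it is listed, up to symmetry.

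We say that a member $Z$ \emph{gives} a system if the base system together with $Z$ contains it. Each system given below either lives on a proper subset of $X$, or lives on $X$, consists of irreducible members and stands higher in the table. So such a $Z$ cannot exist.

We use two simple facts. An element adjacent to all the others lies in every maximal member. Also, call a sequence of distinct elements a \emph{path} if the restriction of $\F$ to these elements includes each consecutive pair. Every member of $\F$ meets a path in consecutive elements, since otherwise $\F$ would contain some $\sC_m$.

\medskip\noindent\textbf{Base $\sA$.}
Up to symmetry a new member is $cab$. Two new members, say $cab$ and $cbd$, would make $cb$ reducible. Step~2 does not apply.

\medskip\noindent\textbf{Base $\sB$.}
A new member would be $cad$ or $cbd$, making $ca$ or $cb$ reducible. In Step~2, the set $d$ gives $\sA$.

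\medskip\noindent\textbf{Base $\sW_n$.}
Only $p_1$ and $p_n$ can be non-adjacent, so neither step adds anything.

\medskip\noindent\textbf{Bases $\sW^*_n$ and $\sT^*_n$.}
A new member $Z$ contains $c$, contains $d$ in the case of $\sW^*_n$, and meets the path $p_1,\dots,p_n$ in some $p_i,\dots,p_j$.

Suppose $t\notin Z$. Then $j\ge i+2$, and deleting $p_{i+1},\dots,p_{j-1}$ gives a shorter system of the same type. The one exception is $\sT^*_n$ with $i=1$ and $j=n$, where $Z$ gives $\sB[c;p_1,p_n;t]$.

Suppose $t\in Z$. As $Z\ne X$, we may assume $j<n$ by symmetry. Put $h=d$ for $\sW^*_n$ and $h=c$ for $\sT^*_n$. Then $Z$ gives
\[
\begin{array}{ll@{\qquad}ll}
\sW_3[t,h,p_2;p_1]&\text{if }1=i=j,&\sD_{j+1}[p_{j+1},\dots,p_1;h,t]&\text{if }1=i<j,\\
\sA[p_i;p_{i-1},p_{i+1},t]&\text{if }1<i=j,&\sT_{j-i+3}[p_{i-1},\dots,p_{j+1};t]&\text{if }1<i<j.
\end{array}
\]
So there is no new member, and Step~2 concerns only $t$. For $\sT^*_n$, the set $t$ gives $\sA[c;p_1,p_n,t]$. For $\sW^*_n$, the set $ct$ gives $\sW_3[t,c,p_1;d]$, and $dt$ is symmetric. If $n\ge3$, the set $t$ gives $\sE[p_1,c,d,p_n;t]$.

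\medskip\noindent\textbf{Base $\sE$.}
Every new member contains $c$. If it misses $d$, it is $abcz$, which gives $\sB[c;a,z;d]$. If it contains $d$, then because $a,b,c$ is a path it is one of $cdz$, $abcd$, $bcd$, $bcdz$. The first gives $\sW_3[b,c,d;z]$ and the second gives $\sW^*_2[a,d;b,c,z]$. The last two are nested, so at most one of them is new. In Step~2, the set $d$ gives $\sA[c;a,d,z]$.

\medskip\noindent\textbf{Base $\sY$.}
Each $b_i,a_i,a_j,b_j$ is a path, so a member containing $b_i$ and any other element contains $a_i$. Up to symmetry, a new member $Z$ therefore contains $b_1,a_1,a_2$.

If $a_3\notin Z$, then $Z$ gives $\sE[b_1,a_1,a_2,b_2;a_3]$ when $b_2\notin Z$, and $\sW^*_2[b_1,b_2;a_1,a_2,a_3]$ when $b_2\in Z$. The set $a_1a_2a_3b_1$ gives $\sT_4[b_2,a_2,a_3,b_3;b_1]$. So $Z=X-b_k$ for some $k$. Two such sets, say $X-b_2$ and $X-b_3$, together give $\sW_4[b_2,a_2,a_3,b_3;b_1]$. Step~2 can add only singletons $b_i$, as listed.

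\medskip\noindent\textbf{Base $\sH$.}
Up to symmetry, a new member contains $c$, $b$ and one of $z,a',b'$. The paths $b,a,z$ and $b,a,a',b'$ leave four possibilities:
\[
\begin{array}{ll@{\qquad}ll}
cabz&\text{gives }\sW_3[b,c,a';z],&caba'&\text{gives }\sE[b,a,a',b';z],\\
caba'b'&\text{gives }\sW^*_2[b,b';a,a',z],&caba'z&\text{gives }\sD_3[b',a',z;c,b].
\end{array}
\]
In Step~2, the set $b$ gives $\sT^*_3[b,a,z;c,b']$ and the set $ab$ gives $\sE[b,a,c,b';z]$. This leaves $cb$ and, symmetrically, $cb'$.

\medskip\noindent\textbf{Base $\sT_n$.}
A new member $Z$ contains an end of the path, say $p_1$. By maximality it meets the path in $p_1,\dots,p_j$ with $j\ge2$. If $z\notin Z$, then $j\ge3$ and $Z$ gives
\[
\begin{array}{ll}
\sT_{n-j+2}[p_1,p_j,\dots,p_n;z]&\text{if }j\le n-2,\\
\sE[p_1,p_2,p_{n-1},p_n;z]&\text{if }j=n-1,\\
\sW^*_2[p_1,p_n;p_2,p_{n-1},z]&\text{if }j=n.
\end{array}
\]
If $z\in Z$ and $j\le n-2$, then $Z$ gives $\sW_{j+1}[p_1,\dots,p_{j+1};z]$. So the only possible new members are $X-p_n$ and $X-p_1$. They do not both occur, since $X-p_1-p_n$ is irreducible. Step~2 can add only the singletons $p_1$ and $p_n$, as listed.

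\medskip\noindent\textbf{Base $\sD_n$.}
A new member $Z$ contains $c$ and meets the path in $p_1,\dots,p_j$ with $j\ge2$. If $t\in Z$, then $j<n$ and $Z$ gives $\sW_{j+1}[p_1,\dots,p_{j+1};t]$. If $t\notin Z$, then $j\ge3$. In that case $Z$ gives $\sD_{n-j+2}[p_1,p_j,\dots,p_n;c,t]$ when $j<n$, and $\sW_3[p_1,c,t;p_n]$ when $j=n$.

In Step~2, the set $p_1p_2$ gives $\sT^*_{n-1}[p_2,\dots,p_n;c,t]$ if $n\ge4$, and $\sE[p_1,p_2,c,t;p_3]$ if $n=3$. This leaves $p_1$ and $cp_1$.

\medskip\noindent\textbf{Base $\sM_n$, Step 1.}
Since $X-y$ is a clique and $L_{n-1}=X-p-z$, a new member is $X-z$ or $X-p$. The latter gives $\sW_3[p,w_1,y;z]$.

\medskip\noindent\textbf{Base $\sN_n$, Step 1.}
Put $C=\{w_0,\dots,w_{n-3}\}$, so that $L_{n-2}=C+p$ and $L_{n-1}=C+q+y$. We first show that no new member $Z$ contains $z$. Suppose one does. It contains $w_0$. It misses one of $w_1,\dots,w_{n-1}$, since $Z\neq X$ and $Z=X-y$ would give $\sM_n$. We claim that
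\begin{equation}\label{eq:odd}
\text{if $i$ is odd, $w_i\in Z$, $|k-i|=1$ and $k\le n-2$, then $w_k\in Z$.}
\end{equation}
Otherwise $\lambda_0,\dots,\lambda_i,(w_k,Z),(z,L_{n-1}),(w_1,J)$ is an odd closed walk avoiding the element $y$.

Suppose $y\in Z$. If $p\in Z$, then $C\subseteq Z$, because $p,w,y$ is a path for each $w\in C$. Also $q\in Z$ by~\eqref{eq:odd}, so $Z=X$, a contradiction. If $p\notin Z$, then
\[(p,Z),\ (y,L_{n-2}),\ (w_0,F),\ (y,J),\ (z,L_{n-1}),\ (w_1,J),\ (z,L_{n-2})\]
is an odd closed walk avoiding $q$.

So $y\notin Z$. If $Z\cap L_{n-2}=\{w_0\}$, then $Z=w_0qz$, which gives $\sH[w_0;w_1,p;q,z;y]$. Otherwise pick $w\in Z\cap L_{n-2}$ with $w\ne w_0$. There are $i,k\in\{1,\dots,n-1\}$ with $|i-k|=1$, $w_i\in Z$ and $w_k\notin Z$. By~\eqref{eq:odd}, $i$ is even. If $k=n-1$, then $Z$ gives $\sT^*_3[y,q,z;w,p]$. If $k<n-1$, then
\[\lambda_i,\dots,\lambda_{n-1},\ (y,L_{n-2}),\ (w,F),\ (y,Z),\ (z,L_{n-1}),\ (w_k,Z)\]
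is an odd closed walk avoiding $w_0$.

Hence a new member misses $z$, and so it contains $C$. It is $C+p+y$, $X-y-z$ or $X-z$. The first gives $\sW_3[p,w_0,q;y]$, and the other two are nested.

\medskip\noindent\textbf{Bases $\sM_n$ and $\sN_n$, Step 2.}
For the element $z$ of $\sN_n$, the only possible addition is the singleton $z$. One more element can lie in a single set, namely $w_m\in L_{m-1}$, where $m=n$ for $\sM_n$ and $m=n-1$ for $\sN_n$. This happens only if Step~1 added nothing.

Let $w_m\in Z\subsetneq L_{m-1}$ and suppose $Z\ne\{w_m\}$. There are $i,k\le m-2$ with $|i-k|=1$, $w_i\in Z$ and $w_k\notin Z$. The pair $(w_k,Z)$ is adjacent to $\lambda_i$ and $\lambda_m$. The inner walk avoids $z$ and the shortcut avoids $w_{m-1}$, contradicting the minimality of $X$. So $Z=\{w_m\}$. For $\sM_n$ this is the listed addition $y$. For $\sN_n$ it gives $\sT^*_3[p,w_1,y;w_0,z]$.
\end{proof}

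\subsection{The Witnesses}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Let $X$ be an optimal bad set and let $\cS$ be given by Lemma~\ref{lem:shape}. Write $\F=\F(X)$, and let $\omega$ be the clique number of $G[X]$.

For a marked set $S$, call $u\in X\setminus S$ \emph{loose at $S$} if its neighbors in $X$ form a proper subset of $S$. The following facts are read off Table~\ref{tab:list}.
\begin{itemize}
\item If $S$ is not maximal, each component of $G[X]-S$ either has a vertex adjacent to all of $S$ or is a single loose element.
\item If $S$ is maximal, $G[X]-S$ is connected. The only exception is $S=L_{n-2}$ in $\sN_n$ and $\sN_n+z$, where the components are the edge $qy$ and the loose element $z$.
\item Up to symmetry, the first three columns of Table~\ref{tab:outer} show all loose elements.
\end{itemize}

\begin{claim}\label{cl:choose}
For each marked $S$ there are a clique $\Sigma_S$ with $\Sigma_S\cap X=S$, a component $C_S$ of $G-\Sigma_S$, and a vertex $x_S\in C_S\setminus X$, such that every element of $C_S\cap X$ is loose at $S$. Moreover, $x_S$ lies in a maximal clique with trace $S$. Either $x_S$ is simplicial in $G$, or some maximal clique contains $S$ and not $x_S$.
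\end{claim}

\begin{proof}
Fix a clique tree of $G$. The maximal cliques containing any given clique form a subtree. If $K$ and $K'$ are adjacent in the tree, then $K\cap K'$ separates $K\setminus K'$ from $K'\setminus K$ in $G$.

Let $S$ be non-maximal. There are adjacent $K,K'$ with $K\cap X=S\subsetneq K'\cap X$. Put $\Sigma_S=K\cap K'$, choose $x_S\in K\setminus K'$, and let $C_S$ be its component. By irreducibility, some $v\in X\setminus S$ lies in all members properly containing $S$. So $v\in K'\setminus K$, and every element of $X\setminus S$ that is adjacent to all of $S$ is equal or adjacent to $v$. No such element lies in $C_S$, so the elements of $C_S\cap X$ are loose.

Let $S$ be maximal. It has an element $u$ lying in no other member of $\F$. If $u$ has a twin $r\in V^-$, take $x_S=r$, $\Sigma_S=N(r)$ and $C_S=\{r\}$. Otherwise $u$ lies in two adjacent maximal cliques $K,K'$, and both have trace $S$. Put $\Sigma_S=K\cap K'$. The sets $K\setminus K'$ and $K'\setminus K$ lie in different components of $G-\Sigma_S$. One of these components misses $X$ or, in the exceptional case, misses $q$ and $y$. Take it as $C_S$, and take $x_S$ in its intersection with $K\cup K'$.
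\end{proof}

Fix these vertices. Say that $x=x_S$ \emph{sees} $Q\in\F$ if $x$ lies in a maximal clique with trace $Q$. It sees $S$. If it sees another member too, then $x\in V^+$, so we may use $x$ in a competing bad set. The system $\F(X+x)$ includes $Q+x$ for each $Q$ that $x$ sees, and $Q$ for each member that $x$ does not see. Two rules tell us what $x$ does not see.
\begin{enumerate}
\item[(R1)] The vertex $x$ sees only subsets of $N(x)$.
\item[(R2)] If $x$ sees $Q$ and $Q'$, then $Q\cap S$ and $Q'\cap S$ are nested.
\end{enumerate}
If (R2) failed, the two cliques and a maximal clique containing $S$ but not $x$ would contain $\sC_3$.

\medskip\noindent\textbf{Edges from a witness to $X\setminus S$.}
Suppose $x=x_S$ has a neighbor $u\in X\setminus S$. Then $u$ is loose at $S$, and $x$ sees the maximal member $N[u]\cap X$. By (R2), $x$ has no second neighbor in $X\setminus S$: the only set with two loose elements is $p_2p_3$ for base $\sT_4$. Table~\ref{tab:outer} gives a new bad set in each case.

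\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}l l l >{\raggedright\arraybackslash}p{8.2cm}@{}}
\toprule
$\cS$ & $S$ & $u$ & New bad set\\
\midrule
$\sA+cab$, $\sB$ & $ca$ & $d$ & $\sW_3[x,c,b;a]$\\
$\sE+bcdz$ & $bcz$ & $a$ & $\sW_3[x,c,d;z]$\\
$\sY$ with $X-b_3$ & $a_1a_2a_3$ & $b_3$ & $\sY$ with $x$ in place of $a_3$\\
$\sT_n$ without $X$ & $p_2p_3$ & $p_1$ & $\sT_{n-1}[x,p_3,\dots,p_n;z]$ if $n\ge5$;\newline $\sE[x,p_2,p_3,p_4;z]$ if $n=4$\\
$\sT_n$ with $X-p_1$ & $X-p_1-p_n$ & $p_1$ & $\sW_{n-i+1}[x,p_{i+1},\dots,p_n;z]$, where $i$ is largest such that $x$ sees $p_ip_{i+1}$\\
$\sD_n$ without $X$ & $cp_2p_3$ & $p_1$ & $\sD_{n-1}[x,p_3,\dots,p_n;c,t]$ if $n\ge4$;\newline $\sW_3[x,c,t;p_3]$ if $n=3$\\
$\sN_n$ without $X$ & $L_j$, $j\ge1$ & $z$ & the base cycle with $(z,L_{n-1})$ replaced by $(x,L_{n-1})$ if $j\le n-2$, and by $(x,X-z)$ if $j=n-1$\\
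\bottomrule
\end{tabular}
\caption{The witness $x=x_S$ is adjacent to the loose element $u$.}\label{tab:outer}
\end{table}

In the third row the new set has the same size as $X$, and the clique number drops from $5$ to $4$. In every other row the new set is smaller than $X$ or equals $X-u+x$. In the latter case the clique number does not grow, since $|S|<\omega$, while the number of edges does. Each outcome contradicts optimality. Hence $N(x_S)\cap X=S$ for all marked $S$, and in particular the witnesses are distinct.

\medskip\noindent\textbf{Edges between witnesses.}
Suppose $x_S$ and $x_Q$ are adjacent. We show that $S$ and $Q$ are nested. If not, then $x_Q\notin\Sigma_S$, so $x_Q\in C_S$ and $Q\setminus S\subseteq C_S$. Thus $Q\setminus S$ is a clique of elements loose at $S$, so it is a single element $u$. Likewise $S\setminus Q$ is a single element $u'\in C_Q$. Being loose, $u$ is not adjacent to $u'$. So $Q=N[u]\cap X$ and $S=N[u']\cap X$ are both maximal, and both have a loose element. But at most one maximal marked set has a loose element.

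We may therefore assume $Q\subsetneq S$. A maximal clique containing $Q$, $x_S$ and $x_Q$ has trace $Q$, so $x=x_S$ sees $Q$. We now go through all nested pairs of marked sets, up to symmetry, leaving base $\sB$ to the end.

In each case we find a bad set that is smaller than $X$, or that has the form $X-v+x$ with $v\in S$. In the latter case $v$ lies in every maximum clique of $G[X]$ and $|S|<\omega$, so the clique number drops. Either way optimality is contradicted.

For the pairs $(S,Q)$ in the following list, an element $v$ lies in exactly the two base sets $S$ and $Q$. By (R1) and (R2), $x$ sees no other base set, so $x$ can replace $v$ in the base system.
\[
\begin{array}{lll@{\qquad\quad}lll}
\sA:&(ca,a),&v=a; & \sH:&(caa'z,z),&v=z;\\
\sW^*_n:&(cdp_1p_2,cp_1),&v=p_1; & \sT_n:&(X-p_1-p_n,z),&v=z;\\
\sE:&(bcz,z),&v=z; & \sT^*_n:&(cp_1p_2,p_1),&v=p_1;\\
\sE:&(abc,ab),&v=a; & \sM_n:&(L_n,J),&v=z;\\
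&&&\sN_n:&(L_{n-1},F),&v=y.
\end{array}
\]
Table~\ref{tab:inner} treats the remaining pairs outside the ladders and base $\sB$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}l l l >{\raggedright\arraybackslash}p{6.4cm}@{}}
\toprule
$\cS$ & $S$ & $Q$ & New bad set\\
\midrule
$\sW_n+X$ & $X-p_n$ & $p_ip_{i+1}$ & $\sW_{n-i+1}[x,p_{i+1},\dots,p_n;z]$\\
 & & $z$ & $\sW_3[x,z,p_n;p_1]$\\
$\sT_n$ with $X-p_1$ or $X$ & $X-p_1-p_n$ & $p_ip_{i+1}$ & $\sW_{n-i+1}[x,p_{i+1},\dots,p_n;z]$\\
base $\sD_n$ & $cp_{n-1}p_n$ & $p_n$ & $\sT_n[p_1,\dots,p_{n-1},x;t]$ if $n\ge4$;\newline $\sE[x,p_3,p_2,p_1;t]$ if $n=3$\\
$\sD_n+X$ & $X-p_1$ & $ct$ & $\sW_3[x,c,p_1;p_n]$\\
 & & $cp_ip_{i+1}$ & $\sW_{i+1}[p_1,\dots,p_i,x;t]$\\
 & & $p_n$ & $\sW_{n+1}[p_1,\dots,p_n,x;t]$, unless $x$ sees $cp_{n-1}p_n$, when the previous row applies\\
\bottomrule
\end{tabular}
\caption{The witness $x=x_S$ sees a proper subset $Q$ of $S$.}\label{tab:inner}
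\end{table}

In a ladder the remaining pairs are $S=L_j$ and $Q=L_i$ with $i\le j-2$. Choose $U\in\cS$ containing $w_i$ and $w_j$ as follows. For $\sM_n$, take $L_n$ if $j<n$ and $X$ if $j=n$. For $\sN_n$, take $L_{n-1}$ if $j<n-1$, and $X-z$ or $X$ if $j=n-1$. Since $w_j\notin S$, the vertex $x$ does not see $U$, and $(x,U)$ is adjacent to $\lambda_i$ and $\lambda_j$.
\begin{itemize}
\item If $j-i$ is odd, the inner walk avoids $z$ and one of $w_0,y$, so its elements form a smaller bad set.
\item If $j-i$ is even and $i\ge1$, the shortcut avoids $v=w_{j-1}$.
\item If $i=0$, $j$ is even and the base is $\sM_n$, then the odd closed walk
\[(w_1,J),\ (z,L_0),\ (x,U),\ \lambda_j,\dots,\lambda_n,\ (z,L_{n-1})\]
avoids $v=w_0$.
\item If $i=0$, $j$ is even and the base is $\sN_n$, we obtain $\sE[x,w_1,w_0,z;y]$.
\end{itemize}
So, unless the base is $\sB$, the witnesses are pairwise non-adjacent, and together with $X$ they induce $G(\cS)$.

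\medskip\noindent\textbf{Base $\sB$.}
Here $\cS$ is $\sB$ or $\sB+X$, and $x_{cab}$ exists only in the second case. If $x=x_{cab}$ sees $ca$, then $\sW_3[x,c,d;b]$ is a bad set with a smaller clique number, and $cb$ is symmetric. So the only possible edges between witnesses are $x_{ca}x_a$, $x_{cb}x_b$, $x_{cab}x_a$ and $x_{cab}x_b$. If none is present, we have $G(\cS)$. Otherwise we find a different listed graph.

Suppose $x=x_{cab}$ is adjacent to $x_a$; the case of $x_b$ is symmetric. By (R2), $x$ is not adjacent to $x_b$. Also $x_{ca}$ is not adjacent to $x_a$, or else $x_a,x_{ca},c,x$ would be a hole. So $X$ and the witnesses other than $x_{cb}$ induce $G(\sW_4[x,a,c,d;b])$.

In the remaining case $x_{cab}$, if it exists, is adjacent to no witness. By symmetry $x=x_{ca}$ is adjacent to $x_a$. Put $\sE'=\sE[x,a,c,d;b]$. Then $X$ and the witnesses other than $x_{cb}$ induce $G(\sE')$ if $\cS=\sB$, and $G(\sE'+acdb)$ if $\cS=\sB+X$. Both are listed.
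\end{proof}

\subsection{Minimality}

\begin{proof}[Proof of Lemma~\ref{lem:minimal}]
In every listed system, the maximal sets are exactly the maximal cliques of the graph on $X$. So the maximal cliques of $G(\cS)$ are the sets $S+x_S$ with $S$ marked, and the unmarked sets. We may take $V^-$ to be the set of witnesses. Then $V^+=X$ and $\F(V^+)=\cS$. This system is not flat, so $G(\cS)$ is not co-TT.

Now delete a vertex. The remaining witnesses can still be put in $V^-$. By Proposition~\ref{prop:flat}, it suffices to prove two statements.
\begin{enumerate}
\item[(a)] Deleting any element from $\cS$ leaves a flat system.
\item[(b)] For each non-maximal $S\in\cS$, either $\cS\setminus\{S\}$ is flat, or $S$ is \emph{easy}: some $u\in S$ lies in exactly one other set, and that set is unmarked.
\end{enumerate}
Indeed, (a) handles the deletion of an element. Deleting the witness of a maximal or easy set lets us move an element into $V^-$, so (a) applies again. Deleting any other witness $x_S$ removes $S$ from the traces.

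For a base system, with or without $X$, both statements follow from Theorem~\ref{thm:TM}. It remains to treat the additions in the last column of Table~\ref{tab:list}.

\medskip\noindent\textbf{Systems other than ladders.}
A system is flat if its elements can be ordered so that every set is an interval. Give the element in position $i$ the coordinates $(i,-i)$, and give the interval $[l,r]$ the bounds $(r,-l)$.

We may also leave one element $c$, a \emph{hub}, out of the order, provided that every non-empty set missing $c$ is the singleton of the first or last element. If there are $m\ge2$ positions, give $c$ the coordinates $(\frac32,\frac12-m)$ and increase both bounds of each set containing $c$ by $\frac12$. The set $\{c\}$, if present, takes the coordinates of $c$ as its bounds.

Table~\ref{tab:min} gives such orders, up to symmetry. For $\sY,\sH,\sT_n$ and $\sD_n$, the orders work even when all the additions are made at once.

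\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}l l l@{}}
\toprule
System & Deleted & Order (hub in brackets; omit a deleted element)\\
\midrule
$\sA+cab$ & set $ca$ & $a,b,c,d$\\
 & set $a$ & $[c]\ \ b,a,d$\\
$\sW^*_2+t$ & $p_2$ or $t$ & $p_1,c,d,p_2,t$\\
 & $c$ & $p_1,p_2,d,t$\\
$\sE+bcd$, $\sE+bcdz$ & $a$ & $z,b,c,d$\\
 & $b$ & $[c]\ \ a,d,z$\\
 & $d$, $z$ or set $bcz$ & $a,b,c,d,z$\\
$\sE+bcd$ & $c$ & $[b]\ \ d,a,z$\\
$\sE+bcdz$ & $c$ or set $cd$ & $a,b,c,z,d$\\
$\sY$ & $a_i$, $b_i$ or set $a_ib_i$ & $b_i,b_j,a_j,a_i,a_k,b_k$, with $k=3$ unless $i=3$\\
 & set $a_1a_2a_3$ & $b_1,a_1,b_2,a_2,a_3,b_3$\\
$\sH$ & $c$ & $b,a,z,a',b'$\\
 & $z$ & $[c]\ \ b,a,a',b'$\\
 & $a'$ or $b'$ & $[c]\ \ b',b,a,a',z$\\
$\sT_n$ & $p_j$ or set $p_jp_{j+1}$ & $p_1,\dots,p_j,z,p_{j+1},\dots,p_n$\\
 & $z$ or set $X-p_1-p_n$ & $p_1,\dots,p_n,z$\\
$\sD_n$ & $p_j$ or set $cp_jp_{j+1}$ & $[c]\ \ p_1,\dots,p_j,t,p_{j+1},\dots,p_n$\\
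 & $c$, $t$ or set $p_n$ & $[c]\ \ p_1,\dots,p_n,t$\\
\bottomrule
\end{tabular}
\caption{Orders that certify flatness after a deletion.}\label{tab:min}
\end{table}

Deleting an element from $\sA+cab$ leaves three elements and no $\sC_3$, so the result is flat by Theorem~\ref{thm:TM}. Every non-maximal set absent from Table~\ref{tab:min} is easy, except for the set $z$ in $\sT_n$ with $X-p_1$ added and in $\sE+bcdz$. In the latter system write $p_1,\dots,p_4$ for $a,b,c,d$, with $n=4$. After the set $z$ is deleted, every set is the intersection of an initial segment of $p_1,\dots,p_{n-1},z,p_n$ with an initial segment of $p_n,\dots,p_2,z,p_1$. So these systems are flat too.

\medskip\noindent\textbf{Ladders.}
Consider the system consisting of $L_0,\dots,L_n$, $J$, $F$, $\{z\}$, $X-z$ and $X-y-z$. It includes all the remaining listed systems. Two sets create edges of the conflict graph only if they are not nested. The non-nested pairs are $\{L_i,L_{i+1}\}$, $\{L_{n-1},X-y-z\}$, $\{L_n,X-z\}$, and pairs involving $J$, $F$ or $\{z\}$.

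Put $\mu_i=(w_{i+2},L_i)$, and color the conflict graph as follows:
\begin{itemize}
\item $\lambda_i$ and $\mu_i$ get the color $i\bmod2$;
\item all pairs $(y,\cdot)$, $(\cdot,J)$ and $(\cdot,\{z\})$ get the color $0$;
\item all pairs $(z,\cdot)$ and $(\cdot,F)$ get the color $1$.
\end{itemize}
These rules agree because $n$ is even, and all other pairs are isolated. The only monochromatic edge joins $\lambda_0$ to $(w_1,J)$. Every odd cycle therefore uses this edge.

The only other neighbor of $\lambda_0$ is $\lambda_1$. For $1\le i\le n-2$, the neighbors of $\lambda_i$ are $\lambda_{i-1}$, $\lambda_{i+1}$ and $\mu_{i-1}$, and the last of these has degree one. So the cycle runs through $\lambda_0,\dots,\lambda_{n-1}$. It continues to one of $(y,L_{n-2})$, $(y,L_n)$, $(y,X-y-z)$, and it returns to $(w_1,J)$ from a pair $(z,\cdot)$. Thus it uses every element, and it uses the sets $L_0,\dots,L_{n-1}$ and $J$. By Theorem~\ref{thm:cogis} this proves (a), and it proves (b) for these sets.

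The only other non-maximal sets in these listed systems are $\{z\}$ and $F$. The set $\{z\}$ is easy, and so is $F$ in $\sM_n+y$. For base $\sN_n$ the set $L_n$ is absent. After $F$ is deleted, the pairs $(y,L_{n-2})$ and $(y,X-y-z)$ have degree one, so no odd cycle remains.
\end{proof}

\section{Threshold Tolerance Graphs and Subclasses}\label{sec:cons}

Taking complements answers the question of Monma, Reed and Trotter in its original form.

\begin{corollary}
The minimal graphs that are not threshold tolerance graphs are the complements of the graphs $G(\cS)$ with $\cS$ listed. For each $m\ge11$, at most $29$ of them have $m$ vertices.
\end{corollary}

\begin{proof}
The rows $\sA,\sB,\sE,\sY,\sH$ and the system $\sW^*_2+t$ account for $3+2+4+7+4+1=21$ graphs, each on at most ten vertices. The rows $\sC,\sW,\sW^*,\sT,\sD,\sT^*,\sM,\sN$ account for $2+2+2+6+4+2+4+7=29$ families. Within each family the number of vertices increases with $n$.
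\end{proof}

In a split graph the stable side can be put in $V^-$, so $V^+$ is a clique. Hence $G(\cS)$ is split exactly when $X\in\cS$. Twenty of the families and sixteen of the individual graphs are therefore chordal but not split.

The list also shows when a subclass needs only finitely many obstructions, a question raised for $k$-leaf powers in~\cite{DLNV}. Here is an example. A graph is \emph{ptolemaic} if it is chordal and has no induced \emph{gem}, that is, no four-vertex path together with a vertex adjacent to all of it.

\begin{corollary}
A ptolemaic graph is a linear leaf power if and only if it has no induced $G(\cS)$, where $\cS$ is one of the nine systems
\[\sA,\quad \sT^*_3,\quad \sT_4,\quad \sT_4+p_1,\quad \sT_4+p_1+p_4,\quad \sY,\quad \sY+b_1,\quad \sY+b_1+b_2,\quad \sY+b_1+b_2+b_3.\]
\end{corollary}

\begin{proof}
Apart from the holes, every other listed system has three sets with a common element $c$, an element $a$ in only the first two of them, and an element $b$ in only the last two. Consider the corresponding maximal cliques. The first has a vertex $x$ not adjacent to $b$, and the third has a vertex $x'$ not adjacent to $a$. So $x,a,b,x'$ induce a hole, or form a gem with $c$.
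\end{proof}

\section{Conclusion}

Linear leaf powers have a complete list of obstructions in the style of Lekkerkerker and Boland, with a bounded number of graphs of each order. Our theorem leaves the threshold $k$ free, and it does not give such a list for any fixed $k\ge5$.

Two directions seem natural. The first is to fix $k$ in the linear case, where the chains of gadgets in~\cite{DLNV} produce further obstructions. The second is to allow some branching. Leaf powers with a star-shaped neighborhood subtree model can be recognized in polynomial time~\cite{BHTV}, so complexity does not rule out an explicit list for them. Our method would require an analogue of the Trotter--Moore theorem for that class.

\end{document}
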